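\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{cproof}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\F}{\mathcal F}
\newcommand{\cl}{\operatorname{cl}}

\title{Biased graphs with no $k$ vertex-disjoint unbalanced cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Pivotto determined the biased graphs in which every two unbalanced cycles meet. We prove a structure theorem for biased graphs with no $k$ vertex-disjoint unbalanced cycles, for every $k$. After polynomially many vertices are deleted, each unbalanced block contains a large projective planar signed graph $S$. Every path attached to $S$ closes to a balanced cycle through $S$, and every subgraph of the block with few vertices in $S$ is a signed graph. For graphs labelled by an arbitrary group, all that remains after the deletion is a signed graph. It follows that the unbalanced cycles of biased graphs have the half-integral Erd\H os--P\'osa property, with a polynomial bound.
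\end{abstract}

\section{Introduction}

A \emph{theta} is a union of three internally disjoint paths with the same two ends. A \emph{biased graph} $\Omega=(G,\mathcal B)$ consists of a graph $G$ and a set $\mathcal B$ of cycles, called \emph{balanced}, such that no theta contains exactly two balanced cycles. This condition is the \emph{theta property} of Zaslavsky~\cite{Z89}. The remaining cycles are \emph{unbalanced}, and $\Omega$ is \emph{balanced} if there are none. The word \emph{disjoint} will always mean vertex-disjoint.

The main examples are the \emph{group-labelled graphs}. Here each oriented edge has a label in a group, reversing an edge inverts its label, and a cycle is balanced when the product of its labels is the identity. If the group of order two can be used, then $\Omega$ is a \emph{signed graph}. A \emph{projective planar signed graph} is a biased graph that embeds in the projective plane so that its unbalanced cycles are precisely the one-sided ones. Such a graph has no two disjoint unbalanced cycles, although arbitrarily many vertices may be needed to meet them all.

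The biased graphs with no two disjoint unbalanced cycles are known. Lov\'asz~\cite{L} treated the case $\mathcal B=\emptyset$, Slilaty~\cite{S} treated signed graphs, and Chen and Pivotto settled the general case. Call such a biased graph \emph{tangled} if it remains unbalanced when any one vertex is deleted. In condensed form, their theorem is as follows.

\begin{theorem}[Chen and Pivotto~\cite{CP}]\label{thm:CP}
Let $\Omega$ be a connected tangled biased graph with no balanced cycle of length at most two. Then $\Omega$ is a projective planar signed graph, or it lies in one of eight explicit families, in each of which three vertices meet all unbalanced cycles, or it is a $1$-, $2$- or $3$-sum of a tangled biased graph and a balanced one.
\end{theorem}

For more than two cycles, the earlier results that we know of all require a labelling. The first concerns odd cycles, and its obstruction, the Escher wall, is a particular projective planar signed graph.

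\begin{theorem}[Reed~\cite{R}]\label{thm:Reed}
For all $k$ and $h$ there is an integer $N$ such that every graph contains $k$ disjoint odd cycles, or an Escher wall of height $h$, or a set of at most $N$ vertices meeting all odd cycles.
\end{theorem}

Fiorini, Joret, Weltge and Yuditsky~\cite{FJWY} used this to describe graphs with no $k$ disjoint odd cycles by near-embeddings in surfaces. Wollan~\cite{W} proved a packing and covering theorem for undirected labellings by abelian groups with no element of order two. Huynh, Joos and Wollan~\cite{HJW} and Lokshtanov, Ramanujan and Saurabh~\cite{LRS} extended the half-integral consequence of Theorem~\ref{thm:Reed} to group-labelled graphs; the bound in~\cite{LRS} is doubly exponential.

Our main result extends the dichotomy of Theorem~\ref{thm:CP} from two cycles to any number, for all biased graphs. An \emph{$S$-path} is a path that meets the subgraph $S$ exactly in its two ends.

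\begin{theorem}\label{thm:main}
There is a polynomial $f$ with the following property. Let $k,h\geq1$, and let $\Omega$ be a biased graph with no $k$ disjoint unbalanced cycles. Then there is a set $Z$ of at most $f(k,h)$ vertices such that every unbalanced block $B$ of $\Omega-Z$ has a $2$-connected subgraph $S$ for which:
\begin{itemize}
\item[(S1)] $S$ is a projective planar signed graph;
\item[(S2)] $S$ contains $h$ unbalanced cycles, no three of which share a vertex;
\item[(S3)] every $S$-path $P$ of $B$ lies in a balanced cycle of $S\cup P$;
\item[(S4)] every subgraph of $B$ with at most $h$ vertices in $S$ is a signed graph.
\end{itemize}
\end{theorem}

When the bias comes from a group, the conclusion becomes simpler. The group may be infinite or non-abelian, and the bound does not depend on it.

\begin{theorem}\label{thm:gain}
Let $\Omega$ be a group-labelled graph with no $k$ disjoint unbalanced cycles. Then $\Omega-Z$ is a signed graph for some set $Z$ of at most $f(k,3)$ vertices. If the group has no element of order two, then $\Omega-Z$ is balanced.
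\end{theorem}

Taking $h=k$ in (S2) gives the following.

\begin{corollary}
Every biased graph has $k$ unbalanced cycles, no three of which share a vertex, or a set of at most $f(k,k)$ vertices meeting all unbalanced cycles.
\end{corollary}

These results have three limitations. First, for $k=2$ they do not recover the exact list in Theorem~\ref{thm:CP}. Second, our polynomial has large degree, whereas the lower bound given by the case $\mathcal B=\emptyset$ is only of order $k\log k$~\cite{EP}. Third, we have neither proved nor disproved that the first assertion of Theorem~\ref{thm:gain} holds, with some bound, for all biased graphs; (S3) and (S4) are what we can prove in that generality. The difficulty is the following. Suppose that $C$ is a balanced cycle of a signed graph, and that every $C$-path splits $C$ into two unbalanced cycles. Then $C$ may be declared unbalanced without violating the theta property, and the change is invisible on all other cycles.

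The outline of our proof, which finds a balanced wall and then many paths attached to it, is that of Reed~\cite{R}, as developed in~\cite{HJW}. In a group-labelled graph every path has a value, however often it crosses the wall, and this is lost in a biased graph. We compensate in two ways. We prove a packing theorem for paths that needs only an exchange axiom, and we apply it to many overlapping subgraphs of the wall, choosing them so that every path of interest avoids one of them.

Section~\ref{sec:def} contains definitions and three elementary lemmas. The grid-like graphs that we use are described in Section~\ref{sec:mesh}, and the packing theorem is proved in Section~\ref{sec:tripod}. Section~\ref{sec:sep} deals with small separations. In Section~\ref{sec:proj} we find a projective planar signed subgraph and study the paths attached to it. Theorems~\ref{thm:main} and~\ref{thm:gain} are proved in Section~\ref{sec:proof}.

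\section{Basic definitions}\label{sec:def}

Graphs are finite and may have loops and parallel edges. A graph is \emph{$2$-connected} if it is connected and loopless, and has at least two edges and no cutvertex. A loop forms a block by itself. Subgraphs of $G$ inherit their balanced cycles from $\Omega$. The \emph{bias} of a cycle is its being balanced or unbalanced. A biased graph is signed if and only if each of its thetas contains a balanced cycle~\cite{Z81}.

For $A\subseteq V(G)$, an \emph{$A$-path} is a path with at least one edge whose vertices in $A$ are exactly its ends. Thus an $H$-path is a $V(H)$-path with no edge in $H$. An $H$-path $P$ is \emph{consistent} with $H$ if it lies in a balanced cycle of $H\cup P$, and \emph{inconsistent} otherwise. The first lemma is standard~\cite{Z89}.

\begin{lemma}\label{lem:reroute}
If $H$ is balanced and $P$ is an $H$-path, then all cycles of $H\cup P$ that contain $P$ have the same bias.
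\end{lemma}
\begin{proof}
Let $Q\ne Q'$ be paths of $H$ joining the ends of $P$. Some subpath of $Q'$ is a $Q$-path; substitute it for the subpath of $Q$ with the same ends. This lowers the number of edges outside $Q'$. By the theta property it preserves the bias of the cycle formed with $P$, so we may use induction.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $B$ be a $2$-connected biased graph, and let $S$ be a connected balanced subgraph with at least two vertices. If every $S$-path is consistent with $S$, then $B$ is balanced.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:reroute}, $S\cup P$ is balanced for every $S$-path $P$. Suppose that $C$ is an unbalanced cycle, chosen with as few edges outside $S$ as possible.

If $C$ has at most one vertex in $S$, join $C$ to $S$ by two disjoint paths, one of which is trivial if $C$ meets $S$. Together with $C$ and a path of $S$ they form a theta whose two cycles other than $C$ are balanced, a contradiction. So $C$ has at least two vertices in $S$. Since $C$ is not contained in the union of $S$ and one $S$-path, $C\cap S$ is disconnected. Hence $S$ contains a $C$-path joining two components of $C\cap S$. This path splits $C$ into two cycles, each with fewer edges outside $S$. Both are balanced, again a contradiction.
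\end{proof}

\begin{lemma}\label{lem:faces}
Let $S$ be an unbalanced $2$-connected biased graph, embedded in the projective plane so that every face is a disc bounded by a balanced cycle. Then the unbalanced cycles of $S$ are exactly its one-sided cycles.
\end{lemma}
\begin{proof}
A two-sided cycle bounds a disc. If the disc is not a face, then by $2$-connectivity a path cuts it into two smaller discs. By induction and the theta property, all two-sided cycles are balanced. If $C$ is one-sided, then every $C$-path forms a two-sided cycle with one arc of $C$, and so is consistent with $C$. By Lemma~\ref{lem:spread}, $C$ is unbalanced.
\end{proof}

\section{Grid-like structures}\label{sec:mesh}

\subsection{Meshes}

An $a\times b$ \emph{mesh} is a $2$-connected plane graph that is a union of $a$ disjoint paths, the \emph{rows}, and $b$ disjoint paths, the \emph{columns}, as follows. Each row meets each column in a path, called a \emph{node}, and contracting the nodes gives a subdivision of the $a\times b$ grid, with its usual rows, columns and outer face. Every wall is a mesh. We describe subgraphs of a mesh by drawing them in the grid: we take the corresponding nodes and paths, and trim any pendant paths that arise inside nodes. This preserves disjointness and $2$-connectivity.

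Let $H$ be a mesh with outer cycle $O$. Its four \emph{sides} are its first and last rows and columns. For $q\geq2$ and $A\subseteq V(O)$, we say that $(H,A)$ has \emph{margin $q$} if $H$ has more than $2q$ rows and more than $2q$ columns, and the vertices of $A$ lie in distinct nodes, none of them among the first $q$ or last $q$ nodes of a side. Two disjoint pairs of vertices of $O$ \emph{cross} if they alternate on $O$. Two disjoint $H$-paths \emph{cross} if their pairs of ends do.

\begin{lemma}\label{lem:route}
Suppose that $(H,A)$ has margin $q$ and $|A|\geq2$.
\begin{itemize}
\item[(a)] $H$ contains a $q\times|A|$ mesh whose first row lies in $O$ and whose columns start in the nodes that meet $A$. The columns occur in the cyclic order of $A$, beginning at any prescribed vertex.
\item[(b)] Any collection of at most $q$ disjoint, pairwise non-crossing pairs from $A$ can be joined by disjoint paths of $H$.
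\end{itemize}
\end{lemma}
\begin{proof}
Take the $q$ outermost concentric cycles of the grid. From each node meeting $A$, take the straight inward path with $q$ nodes. These paths are disjoint because of the margin. Cutting the cycles open between two consecutive paths gives (a). For (b), regard the pairs as intervals of the first row of this mesh. Join a pair by using its two columns and row $j$, where $j$ is the size of a longest chain of nested intervals whose largest member is that pair.
\end{proof}

\begin{lemma}\label{lem:push}
Let $H$ be a balanced mesh. Let $C$ be a cycle formed by two disjoint $H$-paths with ends on $O$ and two disjoint paths $Q_1,Q_2$ of $H$. Let $O_i$ be the arc of $O$ that joins the ends of $Q_i$ and avoids the other two ends. Then replacing $Q_1,Q_2$ by $O_1,O_2$ does not change the bias of $C$.
\end{lemma}
\begin{proof}
By planarity the arcs exist, and $O_1$ is disjoint from both $Q_2$ and $O_2$. Apply Lemma~\ref{lem:reroute} twice, first replacing $Q_1$ and then $Q_2$.
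\end{proof}

\begin{lemma}\label{lem:cross}
Suppose that $\Omega$ has no $k$ disjoint unbalanced cycles, that $H$ is a balanced mesh in $\Omega$, and that $(H,A)$ has margin $q\geq k$. Among any $k^2t$ disjoint inconsistent $H$-paths with ends in $A$, there are $t$ that pairwise cross.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:route}(b), no $k$ of the paths are pairwise non-crossing. Cut $O$ open and regard the pairs of ends as intervals. No $k$ intervals are pairwise disjoint, so $k-1$ points meet them all, and some point lies in at least $kt$ of them. No $k$ of these are nested. By the Erd\H os--Szekeres theorem, $t$ of them pairwise cross.
\end{proof}

\subsection{Bands}

Let $m,w,q\geq2$ and $n=mw$. Let $W$ be a $(q+n)\times2n$ mesh. Number its rows from the top, and call its columns $c_1,\dots,c_n,c'_1,\dots,c'_n$ from left to right. For $1\leq i\leq m$ we define a U-shaped mesh $H_i$ in $W$, the $i$-th \emph{band of width $w$}.

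The rows of $H_i$ are $w$ nested paths. The $s$-th of them descends $c_{(i-1)w+s}$ from the top of $W$, follows row $q+iw+1-s$ to the right, and ascends $c'_{iw+1-s}$ to the top. The columns of $H_i$ are the straight segments of $W$ that cross all $w$ of these paths away from their bends. In order, they lie in:
\begin{itemize}
\item rows $1,\dots,q+(i-1)w$ of $W$, on the left leg of the U;
\item the columns of $W$ strictly between the two legs;
\item rows $q+(i-1)w,\dots,1$ of $W$, on the right leg.
\end{itemize}
For $i<j$, the left leg of $H_j$ crosses the bottom of $H_i$, and the two bands meet nowhere else. Let $A_i$ be the set of vertices of $H_i$ incident with an edge that is in another band but not in $H_i$. The following facts can be read off from the grid.
\begin{itemize}
\item[(B1)] Any two bands share a $w\times w$ mesh, and no three share a vertex.
\item[(B2)] The vertices of $A_i$ lie in distinct nodes on the first and last rows of $H_i$, and outside its first $q$ and last $q$ columns. So $(H_i,A_i)$ has margin $q$ if $w>2q$.
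\item[(B3)] Every band meets at least $n$ columns of $W$.
\end{itemize}

\subsection{M\"obius meshes}

A \emph{M\"obius mesh of order $k\geq2$} is a biased graph $M=H\cup J_1\cup\dots\cup J_k$ of the following kind. The graph $H$ is a mesh. The \emph{links} $J_i$ are disjoint, pairwise crossing $H$-paths, each joining the first column of $H$ to the last. A cycle of $M$ is balanced if and only if it contains an even number of links.

A \emph{terminal set} of $M$ is a set $A$ of vertices on the first and last rows of $H$ such that $(H,A\cup L)$ has margin $2k$, where $L$ is the set of ends of the links.

\section{Linkages and tripods}\label{sec:tripod}

Let $A\subseteq V(G)$. A \emph{tripod} is a union of three paths that join a vertex outside $A$ to three distinct vertices of $A$, are otherwise disjoint, and have no further vertex in $A$. It contains three $A$-paths. A family $\F$ of $A$-paths has the \emph{tripod property} if no tripod contains exactly one member of $\F$.

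\begin{theorem}\label{thm:tripod}
Suppose that $\F$ has the tripod property and has no $\nu+1$ disjoint members. Then some set of at most $26\nu$ vertices meets every member of $\F$.
\end{theorem}

Exact theorems, giving the constant $2$, are known for families defined by group labels~\cite{CGGGLS}, by permutations~\cite{P} and by a bias~\cite{GR}. We need the abstract version for Lemma~\ref{lem:mobius}. Exchanges in tripods come from Schrijver's proof of Mader's theorem~\cite{Sch}, and exchange axioms of this type were considered by Pap. The covers used below are half-integral solutions of the kind studied by Wahlstr\"om~\cite{Wa}.

A \emph{rooted forest} is a forest in $G$ that contains $A$ and in which each component, or \emph{tree}, has exactly one vertex of $A$. For the rest of this section $\F$ has the tripod property.

\begin{lemma}\label{lem:forest}
If $F$ is a rooted forest and $P\in\F$, then $P\cup F$ contains a member of $\F$ that meets only two trees of $F$.
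\end{lemma}
\begin{proof}
Choose $Q\in\F$ in $P\cup F$ with as few edges outside $F$ as possible. Suppose that $Q$ meets a tree containing neither of its ends. Follow this tree from its vertex in $A$ until $Q$ is first reached. We obtain a tripod, which contains a second member of $\F$. The part of $Q$ omitted from that member joins two different trees, so it has an edge outside $F$. This contradicts the choice of $Q$.
\end{proof}

\begin{lemma}\label{lem:short}
Let $T\subseteq V(G)$ meet every member of $\F$, and call a member \emph{short} if it has exactly one vertex in $T$. If there are no $t+1$ disjoint short members, then some set of at most $5t$ vertices meets every short member.
\end{lemma}
\begin{proof}
Put $G_0=G-T$ and $A_0=A-T$. For $U\subseteq V(G_0)$, let $\rho(U)$ be the maximum number of disjoint paths of $G_0$ from $A_0$ to $U$. This is the rank function of a matroid, a strict gammoid~\cite{O}; write $\cl$ for its closure. For each flat $\Phi$, Menger's theorem gives a set $\sigma(\Phi)$ of $\rho(\Phi)$ vertices meeting all paths from $A_0$ to $\Phi$. We have
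\begin{equation}\label{eq:flat}
\Phi=\{v:\ \sigma(\Phi)\text{ meets every path of $G_0$ from $A_0$ to $v$}\},
\end{equation}
because the right side contains $\Phi$ and has rank at most $\rho(\Phi)$.

For a short member $P$, let $x(P)$ be its vertex in $T$, and let $N(P)$ be the set of one or two neighbours of $x(P)$ on $P$. Choose a maximal family $P_1,\dots,P_s$ of short members such that the vertices $x(P_i)$ are distinct, the sets $N(P_i)$ are disjoint, and $U=\bigcup_iN(P_i)$ is independent.

We first show that $s\leq t$. Link $U$ to $A_0$ in $G_0$. Extend this linkage to a rooted forest $F$ that spans all components of $G_0$ meeting $A_0$, and whose other trees are the single vertices of $A\cap T$. Let $Q_i$ be given by Lemma~\ref{lem:forest} for $P_i$. Since $Q_i$ meets $T$, it contains $x(P_i)$ and $N(P_i)$, and it is short. So $Q_i-x(P_i)$ lies in the trees that meet $N(P_i)$. Each tree has at most one vertex of $U$, so $Q_1,\dots,Q_s$ are disjoint. Thus $s\leq t$ and $|U|\leq2t$.

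Let $\Phi=\cl(U)$. Every $u\in\sigma(\Phi)-A_0$ has a neighbour $u'$ in $G_0-\Phi$, since otherwise $\sigma(\Phi)-u$ would meet all paths from $A_0$ to $\Phi$. Let $\Psi$ be the closure of the union of $\Phi$ and these vertices $u'$, one for each $u$. Then $\rho(\Psi)\leq4t$. It suffices to show that every short member $P$ with $x(P)\notin\{x(P_1),\dots,x(P_s)\}$ meets $\Psi$, for then it meets $\sigma(\Psi)$.

We may assume that $P$ avoids $\Phi$. By maximality, $|N(P)|=2$ and the flat $\Phi'=\cl(U\cup N(P))$ has rank $|U|+1$. The set $\sigma(\Phi')$ meets both components of $P-x(P)$, so it omits some $u\in\sigma(\Phi)$. As $u\in\Phi'-\sigma(\Phi')$, equation~\eqref{eq:flat} shows that $u\notin A_0$ and $u'\in\Phi'$. Hence $N(P)\subseteq\Phi'=\cl(\Phi\cup\{u'\})\subseteq\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tripod}]
A \emph{cover} is a pair $(X,Y)$ of disjoint vertex sets such that every member of $\F$ meets $X$ or has at least two vertices in $Y$. Its \emph{weight} is $2|X|+|Y|$. We prove by induction on $|V(G)|$ that some cover has weight at most $26\nu$. Suppose not.

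If $V(G)=A$, the members of $\F$ are single edges, and a maximal matching in $\F$ gives a cover of weight at most $4\nu$. So there is a vertex $v\notin A$. Apply induction to $G-v$ and add $v$ to $X$. This gives a cover in which the vertices other than $v$ contribute at most $26\nu$ to the weight. Among all such covers, choose $(X,Y)$ of minimum weight. Then $v\in X\cup Y$, and the weight is at most $26\nu+2$. Define short members with respect to $T=X\cup Y$, and let $t$ be the maximum number of disjoint short members. Each short member meets $X$ and avoids $Y$.

\begin{claim}
We have $|X|\leq11t$, and $G-X$ contains $|Y|$ disjoint paths from $A$ to $Y$.
\end{claim}
\begin{cproof}
If $t=0$, then $(\emptyset,T)$ is a cover, so $X=\emptyset$ by minimality. Suppose that $t\geq1$, and let $X_0$ be given by Lemma~\ref{lem:short}. Then $(X_0,T-X_0)$ is a cover. Therefore
\[
10t+|X|+|Y|\geq26\nu+1\geq2|X|+|Y|-1,
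\]
and $|X|\leq11t$.

If the paths do not exist, then some set $Y^*$ with $|Y^*|<|Y|$ separates $A$ from $Y$ in $G-X$. A member of $\F$ that avoids $X$ contains two disjoint paths from $A$ to $Y$, so $(X,Y^*)$ is a cover. If $v\in X$, this contradicts minimality. If $v\in Y$, the new cover has weight at most $26\nu$, which is also a contradiction.
\end{cproof}

Call these paths \emph{legs}, choosing each to have only one vertex in $A$. Choose disjoint short members $P_1,\dots,P_t$ with as few edges outside the legs as possible. Suppose that a leg meets $P_1\cup\dots\cup P_t$ but does not start at an end of any $P_i$. Follow it to its first vertex on some $P_i$, and exchange as in Lemma~\ref{lem:forest}. The new member avoids $Y$ and has at most one vertex in $X$, so it is short. It is disjoint from the other $P_j$ and has fewer edges outside the legs, a contradiction. Hence at most $2t$ legs meet the $P_i$. Let $Y_1$ be the set of their ends in $Y$.

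Let $R$ be the vertex set of the union of the components of $G-T$ that meet $A$. Take the legs ending in $Y-Y_1$, the components of the graphs $P_i-X$, and the remaining vertices of $A-X$. Using edges of $G[R]$, extend their union to a rooted forest of $G-X-Y_1$ with vertex set $R\cup(Y-Y_1)$. Each $y\in Y-Y_1$ lies in its own tree $F_y$, in which it has degree at most one, and $F_y$ avoids all the $P_i$.

Choose a maximal collection of disjoint pairs $\{y,y'\}\subseteq Y-Y_1$ such that $G[V(F_y\cup F_{y'})]$ contains a member of $\F$. Let $s$ be their number and $Y_2$ their union. Put
\[
X'=X\cup Y_1\cup Y_2,\qquad Y'=Y-Y_1-Y_2,\qquad G'=G-X'-R.
\]
Deleting $Y_2$ from our forest gives a rooted forest $F$ of $G-X'$.

Call a member of $\F$ \emph{reduced} if it avoids $X'$ and meets only two trees of $F$. A reduced member $P$ has exactly two vertices $y,y'$ in $Y'$, and its trees are $F_y$ and $F_{y'}$. By the maximality of our pairs, $P$ has a vertex outside $F$. All neighbours of $R$ outside $R$ are in $T$. Hence the subpath of $P$ from $y$ to $y'$ is a $Y'$-path of $G'$ with at least one internal vertex, and the rest of $P$ lies in $R$. Call this subpath the \emph{core} of $P$; it has no edge in $F$. Let $\F'$ be the family of all cores.

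\begin{claim}
In $G'$, the family $\F'$ of $Y'$-paths has the tripod property and has at most $\nu-t-s$ disjoint members.
\end{claim}
\begin{cproof}
Suppose that a tripod of $G'$ contains the core $Q$ of a reduced member $P$. Add to it $P$ and the leg of its third end. This gives a tripod of $G-X'$, which contains a second member $P^*$ of $\F$. The vertices of $P^*$ outside $F$ are the internal vertices of a $Y'$-path $Q^*\ne Q$ of the original tripod. By Lemma~\ref{lem:forest}, $P^*\cup F$ contains a reduced member, and its core must be $Q^*$.

Reduced members with disjoint cores use different trees, so they are disjoint. They also avoid $P_1,\dots,P_t$ and the $s$ members belonging to our pairs, and these $t+s$ paths are disjoint.
\end{cproof}

Either $v\in X$, or $v$ is the end of a nontrivial leg and $R\neq\emptyset$. So $G'$ has fewer vertices than $G$, and by induction $\F'$ has a cover $(X'',Y'')$ of weight at most $26(\nu-t-s)$. If $P\in\F$ avoids $X'$, then $P\cup F$ contains a reduced member, whose core is a subpath of $P$. Thus $(X'\cup X'',Y'')$ is a cover of $\F$. Its weight is at most
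\[
2(11t+2t+2s)+26(\nu-t-s)\leq26\nu,
\]
a contradiction.
\end{proof}

\section{Small separations}\label{sec:sep}

A \emph{separation} is a pair $(X,Y)$ of vertex sets with $G[X]\cup G[Y]=G$, and its \emph{order} is $|X\cap Y|$. A \emph{tangle of order $d$} is a set of separations of order less than $d$ that contains exactly one of $(X,Y)$ and $(Y,X)$ for each such separation, and has no three members $(X_i,Y_i)$ with $G[X_1]\cup G[X_2]\cup G[X_3]=G$.

We use the following form of the grid theorem, due to Robertson, Seymour and Thomas~\cite{RST}. The polynomial bound follows from Chekuri and Chuzhoy~\cite{CC}; see~\cite[Section~14]{KTW}.

\begin{theorem}\label{thm:wall}
There is a polynomial $g$, with $g(r)\geq r$, such that the following holds for all $r\geq3$. If $G$ has a tangle $\mathcal T$ of order at least $g(r)$, then $G$ contains an $r\times r$ mesh $W$ such that, for every $(X,Y)\in\mathcal T$ of order less than $r$, each column of $W$ that avoids $X\cap Y$ lies in $Y-X$.
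\end{theorem}

Say that $\Omega$ is \emph{$d$-cohesive} if no set of at most $d$ vertices meets all unbalanced cycles, and there is no separation $(X,Y)$ of order at most $d$ with both $\Omega[X]$ and $\Omega[Y-X]$ unbalanced.

\begin{lemma}\label{lem:split}
If the maximum number of disjoint unbalanced cycles in $\Omega$ is $\nu\geq1$, then at most $(2\nu-1)d$ vertices can be deleted so that every component is balanced or $d$-cohesive.
\end{lemma}
\begin{proof}
If $\Omega$ is $d$-cohesive, then it has exactly one unbalanced component, which is $d$-cohesive. If at most $d$ vertices meet all unbalanced cycles, delete them. Otherwise take a separation $(X,Y)$ of order at most $d$ with $\Omega[X]$ and $\Omega[Y-X]$ unbalanced. Let $\nu_1$ and $\nu_2$ be the packing numbers of $\Omega[X-Y]$ and $\Omega[Y-X]$. Then $1\leq\nu_2<\nu$ and $\nu_1+\nu_2\leq\nu$. Delete $X\cap Y$ and apply induction to each unbalanced side.
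\end{proof}

\begin{lemma}\label{lem:tangle}
Let $\Omega$ be $3d$-cohesive. Then the separations $(X,Y)$ of order less than $d$ with $\Omega[X]$ balanced form a tangle of order $d$. Moreover, $\Omega-Z$ has exactly one unbalanced block whenever $|Z|<d$.
\end{lemma}
\begin{proof}
Let $(X,Y)$ have order at most $3d$. One of $\Omega[X-Y]$ and $\Omega[Y-X]$ is unbalanced, so exactly one of $\Omega[X]$ and $\Omega[Y]$ is balanced. Given three separations $(X_i,Y_i)$ as in the statement, some unbalanced cycle avoids all three sets $X_i\cap Y_i$. It lies in each $Y_i-X_i$, so the graphs $G[X_i]$ do not cover $G$. Finally, two unbalanced blocks of $\Omega-Z$ would lie on opposite sides of a separation of order at most $|Z|+1$.
\end{proof}

\section{Finding a projective planar subgraph}\label{sec:proj}

In this section $k\geq2$, and $\Omega$ has no $k$ disjoint unbalanced cycles. For a subgraph $H$ and $A\subseteq V(H)$, the $H$-paths with ends in $A$ are the $A$-paths of the graph obtained from $G$ by deleting $E(H)$ and $V(H)-A$. We always apply Theorem~\ref{thm:tripod} in this graph.

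\begin{lemma}\label{lem:escher}
Let $n\geq2$ and $q=n+2k$. Let $H$ be a balanced mesh in $\Omega$, and let $(H,A)$ have margin $q$. Then one of the following holds.
\begin{itemize}
\item[(a)] Some set of at most $26k^3q$ vertices meets every inconsistent $H$-path with ends in $A$.
\item[(b)] There are $n$ disjoint, pairwise crossing $H$-paths with ends in $A$ whose union with $H$ is a projective planar signed graph, in which a cycle is balanced if and only if it contains an even number of these paths.
\end{itemize}
\end{lemma}
\begin{proof}
A tripod, together with a minimal tree of $H$ joining its three ends, forms a theta. By Lemma~\ref{lem:reroute} and the theta property, the inconsistent $H$-paths with ends in $A$ have the tripod property. Suppose that (a) fails. By Theorem~\ref{thm:tripod} there are $k^3q$ disjoint such paths, and by Lemma~\ref{lem:cross} some $kq$ of them pairwise cross. Call these $J_1,\dots,J_{kq}$, where $J_i$ has ends $u_i,v_i$ and the cyclic order on the outer cycle $O$ of $H$ is $u_1,\dots,u_{kq},v_1,\dots,v_{kq}$.

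Let $D_i$ be the cycle formed by $J_i$, $J_{i+1}$ and the arcs of $O$ from $u_i$ to $u_{i+1}$ and from $v_i$ to $v_{i+1}$. Divide the paths into $k$ groups of $q$ consecutive paths. Cycles $D_i$ that lie within different groups are disjoint, so in some group they are all balanced. After renumbering, $D_1,\dots,D_{q-1}$ are balanced.

Write $\bar\imath=q+1-i$. For $1\leq i\leq k$, consider the pairs $\{u_{\bar\imath},v_i\}$ and $\{v_{\bar\imath},u_i\}$. These $2k$ pairs are non-crossing, so Lemma~\ref{lem:route}(b) joins them disjointly in $H$. We obtain $k$ disjoint cycles, the $i$-th of which contains $J_i$ and $J_{\bar\imath}$. One of them, say the $i$-th, is balanced. By Lemma~\ref{lem:push}, so is the cycle $D$ formed by $J_i$, $J_{\bar\imath}$ and the arcs of $O$ from $u_{\bar\imath}$ to $v_i$ and from $v_{\bar\imath}$ to $u_i$.

Draw $J_i,\dots,J_{\bar\imath}$ through a crosscap in the outer face of $H$. The faces of this embedding are the inner faces of $H$ and the discs bounded by $D_i,\dots,D_{\bar\imath-1}$ and $D$. Their boundaries are all balanced. A cycle is one-sided exactly when it contains an odd number of the paths, and there are at least $n$ paths. So (b) follows from Lemma~\ref{lem:faces}.
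\end{proof}

\begin{lemma}\label{lem:mobius}
Let $M$ be a M\"obius mesh of order $k$ in $\Omega$, with a terminal set $A$. Then some set of at most $78k^3$ vertices meets
\begin{itemize}
\item[(a)] every inconsistent $M$-path with ends in $A$, and
\item[(b)] every subgraph consisting of a theta that avoids $M$ and has no balanced cycle, together with two disjoint paths from the theta to $A$ whose internal vertices avoid $M$ and the theta.
\end{itemize}
\end{lemma}
\begin{proof}
Write $M=H\cup J_1\cup\dots\cup J_k$, and let $O$ be the outer cycle of $H$. Let $P$ be an $M$-path with ends $a,b\in A$. A path of $M$ from $a$ to $b$ is a \emph{closure of type $0$} of $P$ if it contains no link, and a \emph{closure of type $1$} if it contains exactly one link.

\begin{claim}\label{cl:type}
Closures of the same type form cycles of the same bias with $P$.
\end{claim}
\begin{cproof}
For type $0$ this is Lemma~\ref{lem:reroute}. For type $1$, Lemma~\ref{lem:push} allows us to consider only closures made of a link and two arcs of $O$. Identify $O$ with $\mathbb R/2\mathbb Z$ so that the ends of each link differ by $1$, with $a=0$ and $b=\beta\in(0,2)$. Such a closure leaves $a$, reaches a link after a signed distance $u$, follows the link to $u+1$, and continues to $b$. Its two arcs are disjoint. This means that they are the images of the real intervals between $0$ and $u$ and between $u+1$ and $\beta$, and that
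\[
\max\{-1,\beta-2\}<u<\min\{1,\beta\}.
\]
Conversely, every end $u$ of a link in this range gives a closure.

Let $u<u'$ be consecutive ends of links in this range. Since $k\geq2$, we have $u'<u+1$. So the interval spanned by $\{0,u,u'\}$ and the interval spanned by $\{\beta,u+1,u'+1\}$ are disjoint modulo $2$. Hence the union of the two closures has just one cycle. This cycle contains two links, so it is balanced, and Lemma~\ref{lem:reroute} applies.
\end{cproof}

Say that $P$ \emph{has type $j$} if it forms a balanced cycle with a closure of type $j$. Let $\F$ be the family of $M$-paths with ends in $A$ that have neither type.

\begin{claim}\label{cl:tripod}
$\F$ has the tripod property.
\end{claim}
\begin{cproof}
Consider a tripod with ends $x,x',y$. Let $T_0$ be a tree of $H$ containing the three ends. We construct a tree $T_y$ of $M$, also containing them, with two properties. Its paths from $y$ to $x$ and to $x'$ are closures of type $1$. Its path from $x$ to $x'$ gives the same bias as a closure of type $0$.

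Let $L$ be the arc of $O$ from $x$ to $x'$ that contains $y$. Suppose first that $L$ contains an end of a link. Let $L'$ be a minimal subarc of $L$ from $y$ to such an end, and let $J$ be that link. Take $T_y=L'\cup J\cup(O-V(L'))$.

Otherwise $x,y,x'$ lie in this order on the first or the last row of $H$, say the first. Two of the arcs of $O$ between consecutive ends of links contain the first and the last row, respectively. Together with two links they form a balanced cycle $D$, and $L\subseteq D$. Let $T_y$ be obtained from $D$ by deleting the interior of $L$ and adding the path from $y$ to the last row along the column of $y$. The paths of $T_y$ from $y$ to $x$ and to $x'$ contain one link each. The path from $x$ to $x'$ forms the balanced cycle $D$ with $L$, so it gives the same bias as $L$.

Define $T_x$ and $T_{x'}$ in the same way. Suppose that two of the three $A$-paths of the tripod are not in $\F$, say the two with end $y$. If both have type $0$, use $T_0$. If both have type $1$, use $T_y$. Otherwise we may assume that the path to $x$ has type $1$ and the path to $x'$ has type $0$, and we use $T_x$. In each case the tripod and a subtree of the chosen tree form a theta, and by Claim~\ref{cl:type} two of its cycles are balanced. So the third cycle is balanced, and the third path is not in $\F$.
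\end{cproof}

\begin{claim}\label{cl:few}
$\F$ has no $3k^3$ disjoint members.
\end{claim}
\begin{cproof}
Suppose that it does. Members of $\F$ are inconsistent with $H$, so by Lemma~\ref{lem:cross} some $3k$ of them pairwise cross. Their ends divide $O$ into arcs. The ends of links in the first column all lie in one of these arcs, as do those in the last column. These two arcs divide the $3k$ paths into at most three runs of consecutive paths, and one run contains $k$ paths $P_1,\dots,P_k$.

Write $a_i,b_i$ for the ends of $P_i$ and $u_i,v_i$ for those of $J_i$. We may choose the notation so that the four sequences $(a_i)$, $(b_i)$, $(u_i)$, $(v_i)$ occupy four disjoint arcs of $O$, each in clockwise order. Whatever the cyclic order of these arcs, we can match $(a_i)$ and $(b_i)$ to $(u_i)$ and $(v_i)$, in some order, so that matched arcs are adjacent. In each matched pair of arcs, pair the $i$-th vertex of one with the $(k+1-i)$-th vertex of the other. These $2k$ pairs are non-crossing, and Lemma~\ref{lem:route}(b) joins them disjointly in $H$. We obtain $k$ disjoint cycles, each formed by some $P_i$ and a closure of type $1$ through $J_{k+1-i}$. They are all unbalanced, a contradiction.
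\end{cproof}

By Theorem~\ref{thm:tripod}, some set of at most $78k^3$ vertices meets every member of $\F$. This gives (a).

For (b), let $\Theta$ be the theta, with branch vertices $u,v$, and let $s,t$ be the ends of the two paths on $\Theta$. There are three paths of $\Theta$ from $s$ to $t$, any two of which differ only in a pair of internally disjoint subpaths with the same ends. Indeed, if $s$ and $t$ lie on one branch, take the direct path and the two paths that use one other branch. Otherwise take the path through $u$ alone, the path through $v$ alone, and a path that uses the third branch.

Extend these three paths to $M$-paths with ends in $A$. If none is in $\F$, then two have the same type. By Claim~\ref{cl:type} they form balanced cycles with a common closure. The theta property then gives a balanced cycle in $\Theta$, a contradiction. So the subgraph in (b) contains a member of $\F$.
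\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The lemmas of Section~\ref{sec:proj} control only those paths that end in a prescribed set. The next lemma combines several applications of them so as to control all paths attached to a subgraph.

\begin{lemma}\label{lem:combine}
Let $p\geq5$ and $m\geq p(4z+1)$. Let $M_1,\dots,M_m$ be $2$-connected subgraphs of $\Omega$ such that any two share at least two vertices and no three share a vertex. Let $A_i$ be the set of vertices of $M_i$ incident with an edge that is in some $M_j$ but not in $M_i$. For each $i$, let $Z_i$ be a set of at most $z$ vertices that meets every inconsistent $M_i$-path with ends in $A_i$.

Then there is a set $I$ of $p$ indices such that $S=\bigcup_{i\in I}M_i$ is $2$-connected and, with $Z=\bigcup_{i\in I}Z_i-V(S)$, the following hold.
\begin{itemize}
\item[(a)] $Z_i\subseteq Z\cup V(M_i)$ for every $i\in I$.
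\item[(b)] For $i\in I$, any two vertices of $S-V(M_i)$ are joined to $A_i$ by two disjoint paths of $S$ that avoid $Z_i$ and meet $M_i$ only in their last vertices.
\item[(c)] Every $S$-path of $\Omega-Z$ is consistent with $S$.
\end{itemize}
\end{lemma}
\begin{proof}
Draw an arc from $i$ to $j\neq i$ when $Z_i$ meets $M_j$. All outdegrees are at most $2z$, so the underlying graph is $(4z+1)$-colourable. Let $I$ be an independent set of size $p$. Then (a) holds. The graph $S$ is $2$-connected because any two of the $M_i$ share two vertices.

For (b), Menger's theorem gives two disjoint paths of $S$ from the given vertices to $M_i$, each meeting $M_i$ only in its last vertex. Every edge of these paths lies in some $M_j$ with $j\in I-\{i\}$. Hence the paths avoid $Z_i$ and end in $A_i$.

For (c), let $P$ be an $S$-path of $\Omega-Z$. As $p\geq5$, some $M_i$ with $i\in I$ contains neither end of $P$. By (a) and (b), $P$ extends within $S\cup P$ to an $M_i$-path that has its ends in $A_i$ and avoids $Z_i$. This path is consistent with $M_i$, so $P$ lies in a balanced cycle of $S\cup P$.
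\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
For $k=1$ take $Z=\emptyset$. Let $k\geq2$, and define in turn
\[
\begin{array}{llll}
p=2h+5, & z_2=78k^3, & m_2=p(4z_2+1), & n=5km_2,\\[2pt]
q=n+2k, & z_1=26k^3q, & m_1=5(4z_1+1), & w=2q+1.
\end{array}
\]
Put $r=2km_1w$ and $d=g(r)$, so that $r=O(h^2k^{12})$. By Lemma~\ref{lem:split} we can delete at most $6kd$ vertices so that each unbalanced component is $3d$-cohesive, and there are fewer than $k$ such components. It therefore suffices to prove the theorem for a $3d$-cohesive $\Omega$ with $|Z|\leq pz_2$. Since $pz_2<d$, this gives $f(k,h)\leq7k\,g(r)$.

So let $\Omega$ be $3d$-cohesive. Let $\mathcal T$ be the tangle of Lemma~\ref{lem:tangle}, and let $W$ be the $r\times r$ mesh of Theorem~\ref{thm:wall}. It contains $k$ disjoint $(q+m_1w)\times2m_1w$ meshes, each formed from consecutive rows and columns, and one of these is balanced. Let $H_1,\dots,H_{m_1}$ be the bands of width $w$ of that mesh, with the sets $A_i$ of Section~\ref{sec:mesh}. By (B2), each $(H_i,A_i)$ has margin $q$.

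\setcounter{claim}{0}
\renewcommand{\theclaim}{\arabic{claim}}
\begin{claim}
Lemma~\ref{lem:escher}(b) holds for some $(H_i,A_i)$.
\end{claim}
\begin{cproof}
Otherwise Lemma~\ref{lem:escher}(a) holds for every $i$. By (B1) and Lemma~\ref{lem:combine}, there are a union $S$ of five bands and a set $Z$ of at most $5z_1$ vertices outside $S$ such that every $S$-path of $\Omega-Z$ is consistent with $S$. Since $S$ is balanced, Lemma~\ref{lem:spread} shows that the block of $\Omega-Z$ containing $S$ is balanced.

Some other block of $\Omega-Z$ is unbalanced. So there is a separation $(X,Y)$ of order at most $5z_1+1$ with $V(S)\subseteq X$ and $\Omega[Y]$ unbalanced. Then $(X,Y)\in\mathcal T$. By (B3), $S$ meets at least $m_1w>5z_1+1$ columns of $W$, and one of these avoids $X\cap Y$. This column lies in $Y-X$ by Theorem~\ref{thm:wall}, a contradiction.
\end{cproof}

Thus we have a balanced mesh $H$ and $n$ pairwise crossing $H$-paths whose union $S_0$ is as in Lemma~\ref{lem:escher}(b). By Lemma~\ref{lem:route}(a), $H$ contains a $(2k+n)\times2n$ mesh with columns $c_1,\dots,c_n,c'_1,\dots,c'_n$ such that the $s$-th path $J_s$ joins the nodes of $H$ in which $c_s$ and $c'_s$ start. Take its $m_2$ bands of width $5k$. Let $M_i$ be the union of the $i$-th band and the $k$ paths $J_s$ with
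\[
5k(i-1)+2k<s\leq5k(i-1)+3k.
\]
These paths pairwise cross, and they join the first column of the band to the last at its middle $k$ rows. As $M_i\subseteq S_0$, it is a M\"obius mesh of order $k$. By (B1), the graphs $M_i$ intersect as required in Lemma~\ref{lem:combine}. By (B2), the set $A_i$ defined in that lemma is a terminal set of $M_i$.

Let $Z_i$ be given by Lemma~\ref{lem:mobius} for $M_i$ and $A_i$, and let $I$, $S$ and $Z$ be given by Lemma~\ref{lem:combine}. Then $|Z|\leq pz_2$. The graph $S$ is $2$-connected and unbalanced. By Lemma~\ref{lem:tangle}, the block $B$ containing $S$ is the only unbalanced block of $\Omega-Z$.

Property (S1) holds because $S\subseteq S_0$. For (S2), take one unbalanced cycle from each of $h$ of the graphs $M_i$ with $i\in I$. Property (S3) is Lemma~\ref{lem:combine}(c).

Finally, suppose that (S4) fails. Then $B$ contains a theta $\Theta$ with no balanced cycle and with at most $h$ vertices in $S$. Take two disjoint, possibly trivial, paths of $B$ from $\Theta$ to $S$, meeting $S$ only in their ends $x$ and $y$. Since $p>2(h+2)$, some $M_i$ with $i\in I$ avoids $\Theta$, $x$ and $y$. By Lemma~\ref{lem:combine}(a), $\Theta$ and the two paths avoid $Z_i$. Extend the paths to $A_i$ by Lemma~\ref{lem:combine}(b), and keep the part of each that begins at its last vertex in $\Theta$. We obtain a subgraph as in Lemma~\ref{lem:mobius}(b) that avoids $Z_i$, a contradiction.
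\end{proof}

To \emph{switch} at a vertex $v$ of a group-labelled graph is to multiply the labels of the edges leaving $v$ on the left by some element $\gamma$, and those of the edges entering $v$ on the right by $\gamma^{-1}$. Switching does not change the balanced cycles, nor the product of the labels along a path that does not end at $v$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:gain}}]
Apply Theorem~\ref{thm:main} with $h=3$. Let $B$ be an unbalanced block of $\Omega-Z$, with its subgraph $S$ embedded as in (S1). Any two one-sided closed curves in the projective plane meet. So by (S2), every non-contractible closed curve meets $S$ in at least two points. As $S$ is $2$-connected, all its faces are therefore discs bounded by cycles~\cite[Section~5.5]{MT}, and these cycles are balanced.

It follows that the label of a closed walk in $S$ depends only on its class in the fundamental group of the projective plane, which has order two. Switch so that a spanning tree of $S$ has trivial labels. Since $S$ is unbalanced, its labels now generate a subgroup $\Gamma_0$ of order exactly two. In particular, if the group has no element of order two, then $\Omega-Z$ has no unbalanced block.

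By (S3), the label of every $S$-path of $B$ lies in $\Gamma_0$. Let $S'$ be a maximal $2$-connected subgraph of $B$ containing $S$ whose labels can all be brought into $\Gamma_0$ by switching at vertices outside $S$, and perform these switches. Suppose that $S'\neq B$. Then $B$ contains an $S'$-path $P$. Two disjoint paths of $S'$ join the ends of $P$ to $S$, and they extend $P$ to an $S$-path. So the label of $P$ lies in $\Gamma_0$. Switching at the internal vertices of $P$ makes all but one of its labels trivial, and then $S'\cup P$ contradicts the maximality of $S'$.

Thus every block of $\Omega-Z$ is a signed graph. Each cycle lies in a single block, so $\Omega-Z$ is a signed graph.
\end{proof}

\end{document}
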